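\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\title{The possible lengths of non-solutions to equations with constants
in finitely generated and finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gfree}{\Gamma_{\mathrm{free}}}
\newcommand{\Gnil}{\Gamma_{\mathrm{nil}}}

\begin{document}

\maketitle

\begin{abstract}
The MIF growth function of a group records how far from the identity
one must go to find a non-solution to an equation with constants of
length $n$. We determine all the functions which arise in this way,
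up to the usual equivalence. For finitely generated groups they are
the nondecreasing functions of at least logarithmic growth, and each
of them is attained by a torsion-free, residually finite, elementary
amenable group. For finitely presented groups there is exactly one
further condition: the function must have a computable approximation
whose $n$th value is revised downwards at most exponentially often.
We also construct a group which is selfless with a linear bound.
This is optimal, and answers a question of Bradford and Sisto.
\end{abstract}

\section{Introduction}

An \emph{equation with constants} over a group $\Gamma$ is an element
$w$ of $\Gamma\ast\langle x\rangle$. Substituting $g\in\Gamma$ for $x$
gives an element $w(g)\in\Gamma$, and $g$ is a \emph{non-solution}
if $w(g)\neq 1$. The group is \emph{MIF} (mixed identity-free) if
every nontrivial $w$ has a non-solution. Suppose that $\Gamma$ is MIF
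and has a finite generating set $S$, and measure lengths in
$\Gamma\ast\langle x\rangle$ with respect to $S\cup\{x\}$.
Bradford \cite{Brad} defined the \emph{complexity} of an equation
and the \emph{MIF growth function} of $\Gamma$ by:
\begin{equation*}
\chi(w)=\min\{|g| : w(g)\neq 1\},\qquad
\cM_\Gamma(n)=\max\{\chi(w) : w\neq 1,\ |w|\leq n\}.
\end{equation*}
For nondecreasing functions $f,h$ on the positive integers, write
$f\preceq h$ if there is an integer $C$ with $f(n)\leq Ch(Cn)+C$ for
all $n$, and $f\approx h$ if $f\preceq h\preceq f$. The class of
$\cM_\Gamma$ under $\approx$ does not depend on $S$. This paper is
concerned with the values which this invariant can take. One
restriction is known.

\begin{thm}[\cite{Brad} Theorem 1.9] \label{LogThm}
Every finitely generated MIF group $\Gamma$ satisfies
$\log\preceq\cM_\Gamma$.
\end{thm}

Groups with $\cM_\Gamma\approx\log$ are called \emph{sharply MIF}.
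Bradford, Schneider and Thom \cite{BST} found the first examples,
among them nonabelian free groups and $\mathrm{PSL}_d(\ZZ)$.
A finitely generated MIF group is now known to be sharply MIF whenever
it is acylindrically hyperbolic, by Bradford and Sisto \cite{BS}, or
linear over $\mathbb{C}$, by Avni and Gelander \cite{AG}. In the other
direction, it was shown in \cite{BST} that a simple group of
Nekrashevych is not sharply MIF, and Lodha \cite{Lodha} has recently
constructed finitely generated MIF groups whose MIF growth exceeds any
given function. These are lower bounds. To our knowledge the MIF growth
has not been determined for any group which is not sharply MIF.
Our first result says that Theorem \ref{LogThm} is the only
restriction, even within a rather narrow class of groups.

\begin{thm} \label{FGThm}
Let $f:\NN\to\NN$ be nondecreasing, with $\log\preceq f$. There is a
four-generated, torsion-free, residually finite, elementary amenable
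MIF group $\Gamma$ with $\cM_\Gamma\approx f$.
\end{thm}

There are only countably many finitely presented groups, so for them
there must be a second restriction. We identify it exactly.

\begin{defn} \label{ApproxDef}
A function $f:\NN\to\NN$ is \emph{approximable} if there are a constant
$C$ and a computable function $\varphi(n,s)$, with nonnegative integer
values, such that for every $n\geq1$:
\begin{itemize}
\item[(i)] $\varphi(n,s)=f(n)$ for all sufficiently large $s$;
\item[(ii)] there are at most $2^{Cn}$ integers $s\geq0$ with
$\varphi(n,s+1)<\varphi(n,s)$.
\end{itemize}
The integers $s$ in (ii) are called \emph{descents}.
\end{defn}

\begin{thm} \label{FPThm}
For a nondecreasing function $f:\NN\to\NN$, the following are equivalent.
\begin{itemize}
\item[(i)] $f\approx\cM_\Gamma$ for a finitely presented MIF group $\Gamma$;
\item[(ii)] $f\approx\cM_\Gamma$ for a finitely generated, recursively
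presented MIF group $\Gamma$;
\item[(iii)] $\log\preceq f$, and $f$ is equivalent to a nondecreasing
approximable function.
\end{itemize}
\end{thm}

The bound on descents cannot be omitted (Remark \ref{DescentRmrk}).
It is however easy to verify in examples.

\begin{coroll} \label{ExamplesCoroll}
Every computable nondecreasing function $f\succeq\log$ is equivalent to
the MIF growth of a finitely presented group. This includes
$(\log n)^2$, $2^n$, and $n^\alpha$ for every computable real
$\alpha>0$. There is also a finitely presented MIF group whose MIF
growth has no computable upper bound.
\end{coroll}

Much of the recent interest in non-solutions comes from the work of
Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP} on strict
comparison in reduced group $C^*$-algebras. There one needs a single
element which is a non-solution to all nontrivial equations of length
at most $n$. Let $\cU_\Gamma(n)$ be the least length of such an element.
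The equations $xg^{-1}$ show that $\cU_\Gamma(n)\geq n$, and $\Gamma$
is \emph{linearly MIF} if $\cU_\Gamma(n)\approx n$. Sharply MIF groups
are linearly MIF \cite{AG,BS}. Our groups settle the classification
problem for this invariant too, in the finitely generated case.

\begin{coroll} \label{CommonCoroll}
A nondecreasing function $f:\NN\to\NN$ is equivalent to $\cU_\Gamma$ for
some finitely generated MIF group $\Gamma$ if and only if $n\preceq f$.
There is a finitely presented group which is linearly MIF but not
sharply MIF.
\end{coroll}

Following \cite{AGKP,BS}, an infinite group $\Gamma$ is
\emph{$h$-selfless} if for every $n$ there is a retraction
$\Gamma\ast\langle x\rangle\to\Gamma$ which maps the ball of radius $n$
injectively into the ball of radius $h(n)$. It is \emph{selfless} if
this holds for some $h$ with $\liminf h(n)^{1/n}=1$. Such an $h$ must
satisfy $h(n)\geq\cM_\Gamma(n)$ and $h(n)\geq n$. Lodha \cite{Lodha}
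gave finitely generated MIF groups which are not selfless, and
Corollary \ref{ExamplesCoroll} with $f(n)=2^n$ gives finitely presented
ones. At the opposite extreme, a linearly MIF group is $h$-selfless with
$h(n)=O(n^2)$, as each of $n$ letters is replaced by a word of length
$O(n)$. Bradford and Sisto \cite[Section 3]{BS} ask whether any group
achieves $h(n)=o(n^2)$. We show that the linear lower bound is attained.

\begin{thm} \label{SelflessThm}
There is a four-generated group which is $h$-selfless for a function
$h(n)=O(n)$.
\end{thm}

All our examples have the form $L\rtimes A$, where $L$ is generated by
elements $t_y$, indexed by the points of a coset space $A/H$ and permuted
by $A$. Let us describe the mechanism when $L$ is free on the $t_y$.
Suppose that $z$ lies in an abelian normal subgroup of $A$, and fixes all
cosets $aH$ with $|a|\leq r$. Then $z$ commutes with its conjugates by all
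elements of $L\rtimes A$ of length at most $r$, so the equation
$[z,x^{-1}zx]$ has complexity greater than $r$. Conversely, given any
equation, we can find a non-solution as soon as we have a coset which is
moved by a short list of elements of $A$, and whose relevant translates do
not occur in the constants. Thus MIF growth is governed by the fixed
points of $A$ on $A/H$, and these can be prescribed. We carry this out in
Section \ref{CosetSect}, both for free $L$ and for a locally nilpotent
quotient of it. The quotient is in the spirit of the elementary amenable
lacunary hyperbolic groups of \cite{OOS}, from which Jacobson \cite{Jac}
obtained the first elementary amenable MIF group.
Theorem \ref{FGThm} follows in Section \ref{AmenSect}.

For Theorem \ref{FPThm} it is not enough to embed these examples in
finitely presented groups, since the new generators will typically be
non-solutions to $[z,x^{-1}zx]$. In Section \ref{FPSect} we prove a
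version of Higman's embedding theorem which keeps an abelian normal
subgroup normal and controls its short elements, and we apply it to $A$.
Section \ref{AppSect} contains the proofs of the corollaries and of
Theorem \ref{SelflessThm}.

\section{Semidirect products over coset spaces} \label{CosetSect}

We write $B_G(r)$ for the closed ball of radius $r$ about $1$ in a group
$G$ with a chosen generating set, and $F(X)$ for the free group with
basis $\{t_y : y\in X\}$. Throughout this Section we fix:
\begin{itemize}
\item a group $A$ with a finite generating set $Y$;
\item a retraction $\rho:A\to\Lambda$ onto a subgroup of exponential
growth, such that $\rho(Y)\subseteq Y\cup\{1\}$;
\item a subgroup $H\leq\ker\rho$.
\end{itemize}
The word-length on $\Lambda$ with respect to $\rho(Y)$ is the restriction
of that on $A$. Put $X=A/H$, and give $X$ the $A$-invariant pseudometric:
\begin{equation*}
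d(aH,a'H)=|\rho(a)^{-1}\rho(a')|.
\end{equation*}

Call a word in the alphabet $X$ \emph{admissible} if no two consecutive
letters are equal, and for every $m\geq1$ any $m$ consecutive letters form
a set of diameter at least $\log_2m-1$. Subwords of admissible words are
admissible, so the inadmissible words span an ideal of the free
associative ring $\ZZ\langle X\rangle$. Let $R$ be the quotient ring.
The admissible words form a $\ZZ$-basis of $R$, and $A$ acts on $R$ by
automorphisms. For $y\in X$ the element $1+y$ is a unit, with inverse
$1-y$. Let $U(X)$ be the group generated by these units. We denote $1+y$
by $t_y$ also, and set:
\begin{equation*}
\Gfree=F(X)\rtimes A,\qquad \Gnil=U(X)\rtimes A .
\end{equation*}
In each group $at_ya^{-1}=t_{ay}$, and we use the generating set
$Y\cup\{t\}$, where $t=t_H$. The first group is an HNN extension:
\begin{equation} \label{HNNEq}
\Gfree=\langle A,t \mid tht^{-1}=h \ (h\in H)\rangle .
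\end{equation}

\begin{lem} \label{NilLem}
The group $U(X)$ is torsion-free and locally nilpotent.
\end{lem}

\begin{proof}
The ring $R$ is graded by word length. If $1+v\in U(X)$ and $v\neq0$ has
lowest homogeneous component $v_0$, then $(1+v)^m-1$ has lowest component
$mv_0\neq0$ for every $m\geq1$. An admissible word whose letters lie in a
set of diameter $r$ has length at most $2^{r+1}$. So finitely many letters
generate a nilpotent non-unital subring $I$, and the group $1+I$ is
nilpotent.
\end{proof}

For the rest of the Section, $\Gamma=L\rtimes A$ is either $\Gfree$ or
$\Gnil$. We begin with the lower bound on complexity.

\begin{lem} \label{LowerLem}
Let $N$ be a normal subgroup of $A$ contained in the centre of
$\ker\rho$. Suppose that $1\neq z\in N$ satisfies
$\lambda^{-1}z\lambda\in H$ for all $\lambda\in B_\Lambda(r)$. Then
$w=[z,x^{-1}zx]$ is a nontrivial equation of length at most $4|z|+4$,
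and $w(g)=1$ for all $g\in B_\Gamma(r)$.
\end{lem}

\begin{proof}
Only the last assertion needs proof. Moving the letters from $Y^{\pm1}$
to the right in a word for $g$, we obtain $g=\ell a$, where $a\in A$ and
$\ell$ is a product of elements $t_{pH}^{\pm1}$ with $p\in B_A(r)$.
For such $p$ we have $p^{-1}zp=\rho(p)^{-1}z\rho(p)\in H$, so $z$ fixes
$pH$. Hence $z$ commutes with $\ell$, and $g^{-1}zg=a^{-1}za$ lies in the
abelian group $N$.
\end{proof}

The upper bound is expressed through a count of fixed points. Let
$\kappa(n)\geq1$ be an integer such that, for every
$1\neq a\in B_A(n)$:
\begin{equation} \label{KappaEq}
\big|\{\lambda\in\Lambda : \lambda^{-1}a\lambda\in H\}\big|\leq\kappa(n).
\end{equation}

\begin{propn} \label{UpperPropn}
Suppose that (\ref{KappaEq}) holds, and let $W$ be a nonempty set of
nontrivial equations over $\Gamma$ of length at most $n$. Then the
members of $W$ have a common non-solution of length
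\begin{equation*}
O\big(1+\log|W|+\log n+\log\kappa(n)\big).
\end{equation*}
The implied constant depends only on $\Lambda$ and its generating set.
\end{propn}

\begin{proof}
The non-solution will be $g=t_yt_{y'}$, where $y=\lambda H$ and
$y'=\lambda'H$ for some $\lambda,\lambda'\in\Lambda$. Its length is at
most $2|\lambda|+2|\lambda'|+2$.

For $p\in A$ put $x_p=pxp^{-1}$. Take a shortest word for $w\in W$ and
move its letters from $Y^{\pm1}$ to the right. This gives:
\begin{equation} \label{NormalEq}
w=\ell_0\,x_{p_1}^{\epsilon_1}\,\ell_1\cdots
x_{p_k}^{\epsilon_k}\,\ell_k\,a ,
\end{equation}
where $\epsilon_i=\pm1$; $p_i,a\in A$; $|p_i^{-1}p_{i+1}|\leq n$; and the
$\ell_i\in L$ are written as words in the standard generators of $L$, of
total length at most $n-k$. Let $O\subseteq X$ be the set of indices of
the generators occurring in these words. The constant between the $i$th
and $(i+1)$st occurrences of $x^{\pm1}$ in the original word is
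$p_i^{-1}\ell_ip_{i+1}$. As that word was shortest:
\begin{equation} \label{ReducedEq}
\text{if $p_i=p_{i+1}$ and $\epsilon_i=-\epsilon_{i+1}$, then
$\ell_i\neq1$.}
\end{equation}
If $k=0$ or $a\neq1$, then every element of $L$ is a non-solution to $w$.
We may therefore assume that $k\geq1$ and $a=1$.

Put $\delta=1+\log_2n$. We require that:
\begin{itemize}
\item[(a)] $d(y,y')\geq\delta$;
\item[(b)] all the points $p_iy$ and $p_iy'$ are at distance at least
$\delta$ from every point of $O$;
\item[(c)] $p_iy\neq p_{i+1}y'$ and $p_iy'\neq p_{i+1}y$ for $1\leq i<k$;
\item[(d)] $p_iy\neq p_{i+1}y$ and $p_iy'\neq p_{i+1}y'$ whenever
$p_i\neq p_{i+1}$.
\end{itemize}
Choose $\lambda$ first. Condition (b) excludes at most
$n^2|B_\Lambda(\delta)|$ values, and by (\ref{KappaEq}), applied to the
elements $p_i^{-1}p_{i+1}$, condition (d) excludes at most $n\kappa(n)$.
The same counts apply to $\lambda'$, for which (a) and (c) exclude at most
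$|B_\Lambda(\delta)|+2n$ further values. Over all $w\in W$, each of the
two choices must avoid at most $5n^2|B_\Lambda(\delta)|\kappa(n)|W|$
elements. Now $|B_\Lambda(\delta)|$ is bounded by a polynomial in $n$ and
$\Lambda$ has exponential growth, so $\lambda$ and $\lambda'$ can be taken
of the stated length.

It remains to see that $w(g)\neq1$. Substituting in (\ref{NormalEq}),
\begin{equation} \label{ValueEq}
w(g)=m_0\,t_{y_1}^{\pm1}\,m_1\,t_{y_2}^{\pm1}\cdots
t_{y_{2k}}^{\pm1}\,m_{2k},
\end{equation}
where $m_{2i}=\ell_i$, $m_{2i-1}=1$, and $(y_{2i-1},y_{2i})$ is
$(p_iy,p_iy')$ if $\epsilon_i=1$ and $(p_iy',p_iy)$ if $\epsilon_i=-1$.
By (b), no $y_j$ lies in $O$. Moreover:
\begin{equation} \label{NoCancelEq}
\text{if $y_j=y_{j+1}$, then $m_j\neq1$.}
\end{equation}
Indeed such a $j$ is even by (a), say $j=2i$. Then
$\epsilon_i=-\epsilon_{i+1}$ by (c), and $p_i=p_{i+1}$ by (d), so
(\ref{ReducedEq}) applies. If $L=F(X)=F(O)\ast F(X\setminus O)$, it
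follows from (\ref{NoCancelEq}) that $w(g)\neq1$.

Suppose that $L=U(X)$. We argue as in the proof that the Magnus embedding
is injective. Each $m_j$ is a linear combination of admissible words in
$O$, with constant term $1$. If $y_j=y_{j+1}$, let $u_j$ be a nonempty
admissible word with nonzero coefficient in $m_j$. Otherwise let $u_j$ be
empty. Each factor $t_o^{\pm1}=1\pm o$ of $m_j$ contributes at most one
letter to $u_j$, so the word
\begin{equation*}
\omega=y_1u_1y_2u_2\cdots u_{2k-1}y_{2k}
\end{equation*}
has length at most $2n$. We claim that it is admissible. Consecutive
letters are distinct by construction. The diameter condition is vacuous
for subwords of length at most two, and it holds for subwords of the
$u_j$. Any other subword either contains a letter of $O$ together with
some $y_j$, or contains a pair $y_{2i-1}y_{2i}$. By (a) and (b) it has
diameter at least $\delta=\log_2(2n)$. This proves the claim.

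Expand (\ref{ValueEq}) in $R$. As $\omega$ has $2k$ letters outside $O$,
a term equal to $\omega$ must take the letter $y_j$ from every factor
$t_{y_j}^{\pm1}$. It must then take $u_j$ from $m_j$ for $0<j<2k$, and
the constant term from $m_0$ and $m_{2k}$. So the coefficient of $\omega$
in $w(g)$ is a product of nonzero integers, and $w(g)\neq1$.
\end{proof}

The two bounds combine into the criterion which we shall use.

\begin{thm} \label{CriterionThm}
Let $N$ be a normal subgroup of $A$ contained in the centre of
$\ker\rho$, and let $f:\NN\to\NN$ be nondecreasing with $\log\preceq f$.
Suppose there is an integer $C$ such that for every $n\geq1$:
\begin{itemize}
\item[(i)] some $1\neq z\in N\cap B_A(Cn)$ satisfies
$\lambda^{-1}z\lambda\in H$ for all $\lambda\in B_\Lambda(f(n))$;
\item[(ii)] (\ref{KappaEq}) holds with $\kappa(n)=|B_\Lambda(f(Cn))|$.
\end{itemize}
Then $\Gamma$ is MIF, $\cM_\Gamma\approx f$ and
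$\cU_\Gamma(n)\approx n+f(n)$.
\end{thm}

\begin{proof}
We have $\log\kappa(n)=O(f(Cn))$. Proposition \ref{UpperPropn} with
$|W|=1$ shows that $\Gamma$ is MIF and that
$\cM_\Gamma\preceq\log+f\approx f$. Taking for $W$ all nontrivial
equations of length at most $n$, so that $\log|W|=O(n)$, it gives
$\cU_\Gamma(n)\preceq n+f(n)$. By Lemma \ref{LowerLem},
$\cM_\Gamma(4Cn+4)>f(n)$. Finally
$\cU_\Gamma(n)\geq\max\{n,\cM_\Gamma(n)\}$.
\end{proof}

\section{Residually finite amenable groups} \label{AmenSect}

In this Section we prove Theorem \ref{FGThm}. Let $\Lambda=\ZZ\wr\ZZ$.
This group is two-generated, torsion-free, metabelian and residually
finite, and has exponential growth. Let $N$ be the free abelian group with
basis $\{e_\mu:\mu\in\Lambda\}$, written additively, and let
$A=N\rtimes\Lambda$, where $\lambda e_\mu\lambda^{-1}=e_{\lambda\mu}$.
We generate $A$ by $e_1$ and two generators of $\Lambda$, and let $\rho$
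be the retraction with kernel $N$.

The function $f$ is unbounded, so we may define:
\begin{equation*}
k(\mu)=\min\{k\geq0 : f(2^k)\geq|\mu|\},\qquad
H=\bigoplus_{\mu\in\Lambda}2^{k(\mu)}\ZZ\, e_\mu .
\end{equation*}
Let $\Gamma=\Gnil$ be the group associated with these data.

\begin{lem} \label{RFLem}
The group $\Gamma$ is residually finite.
\end{lem}

\begin{proof}
For $m\geq1$ and a normal subgroup $\Delta$ of finite index in $\Lambda$,
consider the finite quotient
$\bar A=(\ZZ/2^m\ZZ)\wr(\Lambda/\Delta)$ of $A$, and let $\bar H$ be the
image of $H$. Every nontrivial element of $A$ survives in some $\bar A$.
So it suffices to detect an element $1\neq\ell\in U(X)$ in a finite
quotient of $\Gamma$.

We first show that any $a\in A\setminus H$ has image outside $\bar H$
once $m$ is large enough and $\Delta$ is small enough. If $a\notin N$, we
only need $\rho(a)\notin\Delta$. If $a\in N$, then for some $\mu$ its
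$e_\mu$-coordinate is not divisible by $2^{k(\mu)}$. Take $m\geq k(\mu)$,
and take $\Delta$ such that $\mu\Delta$ meets the finite set
$\operatorname{supp}(a)\cup\{\nu : k(\nu)\leq k(\mu)\}$ in $\mu$ alone.
The $\mu\Delta$-coordinate is then divisible by $2^{k(\mu)}$ for every
element of $\bar H$, but not for the image of $a$.

Only finitely many letters of $X$ occur in the expansion of $\ell$ in
$R$. By the previous paragraph we can choose $\bar A$ so that the map
$X\to\bar X=\bar A/\bar H$ is injective on these letters. Shrinking
$\Delta$, we can also arrange that it preserves the distances between
them, where $\bar X$ has the pseudometric induced from $\Lambda/\Delta$.
Define a ring $\bar R$ from $\bar X$ just as $R$ was defined from $X$.
It has finite rank over $\ZZ$, since admissible words in $\bar X$ have
bounded length. The map $X\to\bar X$ does not increase distances, so it
sends inadmissible words to inadmissible words, and induces an equivariant
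homomorphism $R\to\bar R$. The words occurring in $\ell$ remain admissible
and distinct. Hence $\ell-1$ has nonzero image in $\bar R$, and therefore
in $\bar R/p\bar R$ for some prime $p$. Thus $\ell$ survives in the finite
group $(\bar R/p\bar R)^\times\rtimes\bar A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FGThm}]
The group $A$ is three-generated, torsion-free and soluble. By Lemmas
\ref{NilLem} and \ref{RFLem}, $\Gamma$ is four-generated, torsion-free,
elementary amenable and residually finite. We check the hypotheses of
Theorem \ref{CriterionThm}, with $C=2$.

For (i), choose $k$ with $n\leq2^k<2n$ and let $z=2^ke_1$. If
$|\lambda|\leq f(n)$, then $k(\lambda^{-1})\leq k$, so
$\lambda^{-1}z\lambda=2^ke_{\lambda^{-1}}\in H$.

For (ii), let $1\neq a\in B_A(n)$. If $a\notin N$, no conjugate of $a$
lies in $H$. Otherwise fix $\mu$ such that the $e_\mu$-coordinate of $a$
is nonzero. This coordinate has absolute value at most $n$. If
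$\lambda^{-1}a\lambda\in H$, it is divisible by $2^k$, where
$k=k(\lambda^{-1}\mu)$. Hence $|\lambda^{-1}\mu|\leq f(2^k)\leq f(n)$,
which leaves at most $|B_\Lambda(f(n))|$ possibilities for $\lambda$.
\end{proof}

\section{Finitely presented groups} \label{FPSect}

We now prove Theorem \ref{FPThm}. The implication
(i)$\Rightarrow$(ii) is trivial.

\subsection{The obstruction}

The implication (ii)$\Rightarrow$(iii) follows from Theorem \ref{LogThm}
and the next Proposition.

\begin{propn} \label{NecessaryPropn}
If $\Gamma$ is a finitely generated, recursively presented MIF group,
then $\cM_\Gamma$ is approximable.
\end{propn}

\begin{proof}
Enumerate the words in $(S\cup\{x\})^{\pm1}$ which are trivial in
$\Gamma\ast\langle x\rangle$, and let $T_s$ be the finite set found after
$s$ steps. For a word $w$, let $\chi_s(w)$ be the least $r\leq s$ such
that $w(g)\notin T_s$ for some word $g$ in $S^{\pm1}$ of length $r$.
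Put $\chi_s(w)=s$ if there is no such $r$. Then $\chi_s(w)$ is computable
and nondecreasing in $s$. If $w$ is nontrivial, $\chi_s(w)=\chi(w)$ for
all large $s$.

Let $\varphi(n,s)$ be the maximum of $\chi_s(w)$ over the words
$w\notin T_s$ of length at most $n$. This equals $\cM_\Gamma(n)$ for all
large $s$. A descent can occur only when a word of length at most $n$
enters $T_s$, and there are at most $(2|S|+3)^n$ such words.
\end{proof}

\begin{rmrk} \label{DescentRmrk}
\normalfont
Condition (ii) of Definition \ref{ApproxDef} is a real restriction, even
up to equivalence. List the partial computable functions of two variables
as $\varphi_1,\varphi_2,\ldots$, each infinitely often. Put $n_1=1$ and
$n_{i+1}=i^2n_i+1$, and choose computable sequences with
$n_{i+1}\leq a_i$ and $i^2a_i+i^2+i<b_i\leq a_{i+1}$. For each $i$,
compute $\varphi_i(in_i,s)$ for $s=0,1,\ldots$, giving up if more than
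$2^{i^2n_i}$ descents occur. At each moment, guess that $f$ has the
constant value $a_i$ on $[n_i,n_{i+1})$ if the latest output exceeds
$ia_i+i$, and the value $b_i$ otherwise. The guess changes finitely often,
so it defines a nondecreasing function with $f(n)\geq n$ which satisfies
Definition \ref{ApproxDef}(i). Suppose that $h$ is approximable. For all
large $i$ such that $\varphi_i$ is its approximation, one of the
inequalities $h(in_i)\leq if(i^2n_i)+i$ and $f(n_i)\leq ih(in_i)+i$ fails.
Thus $f\not\approx h$.
\end{rmrk}

\subsection{An embedding theorem}

By (\ref{HNNEq}), $\Gfree$ is finitely presented as soon as $A$ is
finitely presented and $H$ is finitely generated. To obtain a suitable $A$
we use Olshanskii's refinement of Higman's theorem.

\begin{thm}[Olshanskii \cite{Olsh}] \label{OlshThm}
Every finitely generated, recursively presented group $G$ embeds in a
finitely presented group $G'$ in such a way that, for some constant $c$,
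$|g|_G\leq c|g|_{G'}$ for all $g\in G$.
\end{thm}

Ould Houcine \cite{OH} showed that a Higman embedding can be chosen to
preserve the centre. We need to preserve a normal subgroup on which the
group acts nontrivially, and we need a length estimate. The construction
below is a variant of Higman's rope trick \cite{Hig}; see
\cite[Chapter IV]{LS} for that trick and for the facts on HNN extensions
which we use.

\begin{propn} \label{EmbedPropn}
Let $A_0$ be a recursively presented group with a retraction $\rho$ onto a
free subgroup $\Lambda$. Suppose that $A_0$ has a finite generating set
$Y_0$ consisting of a basis of $\Lambda$ and elements of $\ker\rho$. Let
$N$ be a normal subgroup of $A_0$, contained in the centre of $\ker\rho$,
such that $Q=A_0/N$ is recursively presented. Then there are a finitely
presented group $A\geq A_0$ and an integer $c\geq1$ such that:
\begin{itemize}
\item[(i)] $\rho$ extends to a retraction $A\to\Lambda$, and $A$ is
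generated by $Y_0$ and finitely many elements of its kernel;
\item[(ii)] $N$ is normal in $A$, and central in this kernel;
\item[(iii)] for all $n$, the set $N\cap B_A(n)$ lies in the normal
closure of $N\cap B_{A_0}(2cn)$ in $A_0$.
\end{itemize}
\end{propn}

\begin{proof}
Let $F$ be free on $Y_0$, and let $T$ be the kernel of $F\to A_0$. Take two
copies $F',F''$ of $F$, write $u',u''$ for the copies of $u\in F$, and
form the double:
\begin{equation*}
D=\langle F',F''\mid r'=r''\ (r\in T)\rangle .
\end{equation*}
The group $D\ast Q$ is finitely generated and recursively presented. Embed
it in a finitely presented group $G$ by Theorem \ref{OlshThm}, with an
integer constant $c\geq1$.

Let $V=D\ast A_0$, generated by $Y_0'\cup Y_0''\cup Y_0$, and let
$q:V\to D\ast Q\leq G$ be the natural map. Define
$\psi_0,\psi_1:V\to A_0$ to be the identity on $A_0$, and for $y\in Y_0$
set:
\begin{equation*}
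\psi_0(y')=\psi_0(y'')=\psi_1(y'')=\rho(y),\qquad \psi_1(y')=y .
\end{equation*}
Both assignments kill $r'$ and $r''$ for $r\in T$, so they define
homomorphisms, and $\rho\psi_0=\rho\psi_1$. The kernel of $q$ is generated
by the elements $vzv^{-1}$ with $v\in V$ and $z\in N$. The action of $A_0$
on $N$ factors through $\rho$, so $\psi_0$ and $\psi_1$ agree on $\ker q$,
and map it onto $N$. Consequently the homomorphisms
$\eta_i=(q,\psi_i):V\to G\times A_0$ have the same kernel, and
\begin{equation*}
A=\langle G\times A_0,\ \sigma\mid
\sigma\eta_0(v)\sigma^{-1}=\eta_1(v)\ (v\in V)\rangle
\end{equation*}
is an HNN extension of $G\times A_0$. We generate it by $Y_0$, $\sigma$
and the generators of $G$.

To see that $A$ is finitely presented, impose on these generators only the
defining relations of $G$, the relations saying that the generators of $G$
commute with $Y_0$, and the relations
$\sigma\eta_0(v)\sigma^{-1}=\eta_1(v)$ for the finitely many generators $v$
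of $V$. We must deduce each $r\in T$. The word obtained from $r$ by
deleting the generators in $\ker\rho$ is freely trivial, because the
remaining generators form a basis of $\Lambda$. So our relations imply:
\begin{equation*}
\sigma r'\sigma^{-1}=r'r,\qquad \sigma r''\sigma^{-1}=r''.
\end{equation*}
Since $r'=r''$ in $G$, they imply $r=1$.

As $\rho\psi_0=\rho\psi_1$, we can extend $\rho$ to $A$ by sending $G$ and
$\sigma$ to $1$. This gives (i). Both $G$ and $\sigma$ centralize $N$, the
latter because $\eta_0(z)=\eta_1(z)=(1,z)$ for $z\in N$. So $N$ is normal
in $A$ and the action on it factors through $\rho$, which gives (ii).

For (iii), fix $n$, and let $N'\leq N$ be the normal closure of
$N\cap B_{A_0}(2cn)$ in $A_0$. Observe that:
\begin{equation} \label{AbsorbEq}
N\cap B_{A_0}(2cn)N'=N'.
\end{equation}
It therefore suffices to prove the following claim: if a word $\omega$ of
length $m\leq n$ represents $(g,a)\in G\times A_0$, then
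$a\in B_{A_0}(cm)N'$.

We use induction on $m$, the case $m\leq1$ being clear. If a proper
nonempty prefix of $\omega$ represents an element of $G\times A_0$, then so
does the remaining suffix, and we apply induction to both. Otherwise the
path traced by $\omega$ in the Bass--Serre tree leaves the base vertex at
the first letter and returns only at the last, necessarily along the same
edge. Thus $\omega=\sigma^{\epsilon}\omega_0\sigma^{-\epsilon}$, where
$\omega_0$ represents an element $(g,a_0)$ of the corresponding associated
subgroup. We treat $\epsilon=1$; for $\epsilon=-1$, exchange the indices
$0$ and $1$ on $\eta$ and $\psi$.

The maps $\eta_0$ and $\eta_1$ have the same first coordinate, so there is
a retraction $A\to G$ which kills $A_0$ and $\sigma$. Hence $|g|_G\leq m$.
Since $g\in D\ast Q$, there is $v\in B_V(cm)$ with $q(v)=g$. The elements
$(g,a_0)$ and $\eta_0(v)$ of $\eta_0(V)$ differ by an element of
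$\eta_0(\ker q)=N$, so $a_0=\psi_0(v)z$ with $z\in N$. Now
$|\psi_i(v)|\leq cm$, and $a_0\in B_{A_0}(cm)N'$ by induction, so $z\in N'$
by (\ref{AbsorbEq}). Conjugating by $\sigma$ gives
$a=\psi_1(v)z\in B_{A_0}(cm)N'$, as claimed.
\end{proof}

\subsection{The construction}

Let $f\succeq\log$ be nondecreasing and approximable, with approximation
$\varphi$. For each $n$ we provide a supply of elements $z$ to be used in
Lemma \ref{LowerLem}, of which one is in use at any time. When
$\varphi(n,s)$ increases we put more conjugates of that element into $H$.
At a descent we make the element trivial and pass to the next. The bound
on descents ensures that the last element used has length $O(n)$.

Let $j(n,s)$ be the number of descents of $\varphi(n,\cdot)$ smaller than
$s$, and let $j(n)=\max_sj(n,s)$, so that $\log(1+j(n))=O(n)$. Let
$\Lambda$ be free of rank two. Let $N$ be the abelian group generated by
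symbols $z_{n,j,\mu}$, for $n\geq1$, $j\geq0$ and $\mu\in\Lambda$, subject
to the recursively enumerable set of relations:
\begin{equation} \label{KillEq}
z_{n,j,\mu}=0\quad\text{if $j<j(n,s)$ for some $s$.}
\end{equation}
Thus $N$ is free abelian on the symbols with $j\geq j(n)$. The group
$\Lambda$ acts on $N$ by left multiplication on the last index. Write $N_m$
for the $\Lambda$-invariant subgroup generated by the $z_{n,j,\mu}$ with
$n\leq m$.

Let $E$ be another free group, with basis $\{\mathtt{0},\mathtt{1}\}$. For
$n\geq1$ and $k\geq0$, let $e(n,k)\in E$ be the word
$\mathtt{0}^n\mathtt{1}$ followed by the binary expansion of $k$. Fix a
computable enumeration $(s_k,\mu_k)_{k\geq0}$ of the pairs $(s,\mu)$ with
$s\geq0$ and $\mu\in\Lambda$. Define $\zeta_1,\zeta_2:E\to N$ by:
\begin{align*}
\zeta_1(e(n,k))&=z_{n,k,1},\\
\zeta_2(e(n,k))&=z_{n,\,j(n,s_k),\,\mu_k}
\quad\text{if }|\mu_k|\leq\varphi(n,s_k),
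\end{align*}
and let all other values be $0$. The symbol representing $\zeta_i(e)$ is
computable from $e$, and $\zeta_i(e)\in N_{|e|}$. Once $j(n,s)=j(n)$, the
sequence $\varphi(n,s)$ is nondecreasing with final value $f(n)$. So by
(\ref{KillEq}), the values of $\zeta_2$ generate the subgroup:
\begin{equation*}
M=\big\langle z_{n,j(n),\mu} : n\geq1,\ |\mu|\leq f(n)\big\rangle .
\end{equation*}

We realize these values as commutators, by a central extension of the kind
introduced by P. Hall \cite{Hall}. Let
$\beta_i:\ZZ[E]\times\ZZ[E]\to N$ be the bilinear map with
$\beta_i(e,e')=\zeta_i(e^{-1}e')$. Make $\ZZ[E]^3\times N$ into a group by
the rule:
\begin{multline*}
(u,v_1,v_2,z)(u',v_1',v_2',z')\\
=\big(u+u',\,v_1+v_1',\,v_2+v_2',\,
z+z'+\beta_1(u,v_1')+\beta_2(u,v_2')\big).
\end{multline*}
The maps $\beta_i$ are invariant under left translation by $E$, so $E$ acts
on this group, fixing $N$ pointwise. Let $P$ be the semidirect product.
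Then $N$ is central in $P$, and $P/N\cong\ZZ^3\wr E$. The elements
$b_0=(1,0,0,0)$, $b_1=(0,1,0,0)$ and $b_2=(0,0,1,0)$ satisfy:
\begin{equation} \label{CommEq}
[b_0,\,eb_ie^{-1}]=\zeta_i(e)\qquad(i=1,2;\ e\in E).
\end{equation}
Finally set:
\begin{equation*}
A_0=P\ast_N(N\rtimes\Lambda),\qquad H=\langle b_0,b_2,E\rangle\leq P,
\end{equation*}
and let $\rho:A_0\to\Lambda$ be the retraction which kills $P$.

\begin{lem} \label{A0Lem}
Let $Y_0$ consist of $b_0,b_1,b_2$ and the bases of $E$ and $\Lambda$.
\begin{itemize}
\item[(i)] $A_0$, $\rho$, $Y_0$ and $N$ satisfy the hypotheses of
Proposition \ref{EmbedPropn};
\item[(ii)] $H\cap N=M$;
\item[(iii)] $N\cap B_{A_0}(m)\subseteq N_m$ for all $m$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The $\Lambda$-translates of the values of $\zeta_1$ generate $N$, so
$Y_0$ generates $A_0$ by (\ref{CommEq}). The subgroup $N$ is normal in both
factors of the amalgam, and the action of $A_0$ on it factors through
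$\rho$. The quotient is:
\begin{equation} \label{QuotEq}
A_0/N=(P/N)\ast\Lambda\cong(\ZZ^3\wr E)\ast\Lambda ,
\end{equation}
which is recursively presented. A presentation of $A_0$, on $Y_0$ and the
symbols $z_{n,j,\mu}$, consists of the following: the relations of
$N\rtimes\Lambda$, including (\ref{KillEq}); the relations making $N$
commute with $E$ and the $b_i$; the relations (\ref{CommEq}); and
$[b_i,eb_{i'}e^{-1}]=1$ for $e\in E$, whenever $i=i'=0$ or
$i,i'\in\{1,2\}$. This set of relations is recursively enumerable, and
each $z_{n,j,\mu}$ can be computably expressed in $Y_0$. So $A_0$ is
recursively presented.

(ii) By (\ref{CommEq}), $M\leq H$. Conversely, the elements
$(u,0,v_2,z)e$ with $z\in M$ and $e\in E$ form a subgroup which contains
$H$ and meets $N$ in $M$.

(iii) First let $\omega$ be a word of length at most $m$ in the $b_i$ and
the basis of $E$. Move its letters from $E$ to the right. The
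$N$-coordinate of $\omega$ is then seen to be an integer combination of
elements $\zeta_i(e^{-1}e')$, where $e$ and $e'$ are the images in $E$ of
prefixes of $\omega$. As $|e^{-1}e'|\leq m$, this coordinate lies in $N_m$.

Now let $\omega$ be any nonempty word of length at most $m$ in
$Y_0^{\pm1}$ which represents an element of $N$. Divide it into maximal
subwords with letters in $P$ or in $\Lambda$. By (\ref{QuotEq}) and the
normal form theorem for free products, one of these subwords is trivial
modulo $N$. By the first case it represents an element of $N_m$. Since
$N_m$ is normal in $A_0$, deleting the subword does not change $\omega$
modulo $N_m$. Induction on the length of $\omega$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FPThm}]
It remains to prove (iii)$\Rightarrow$(i), and we may assume that $f$ is
itself approximable. Apply Proposition \ref{EmbedPropn} to the group $A_0$
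just constructed. We obtain a finitely presented group $A$, a retraction
$\rho:A\to\Lambda$ and a finitely generated subgroup $H\leq\ker\rho$, as
required in Section \ref{CosetSect}. The group $\Gamma=\Gfree$ is finitely
presented by (\ref{HNNEq}). We verify the hypotheses of Theorem
\ref{CriterionThm}.

For (i), take $z=z_{n,j(n),1}$, which is nontrivial. By (\ref{CommEq}),
\begin{equation*}
|z|\leq4|e(n,j(n))|+4=O(n).
\end{equation*}
If $|\lambda|\leq f(n)$, then
$\lambda^{-1}z\lambda=z_{n,j(n),\lambda^{-1}}\in M\leq H$.

For (ii), let $1\neq a\in B_A(n)$. If $a\notin A_0$, then no
$\Lambda$-conjugate of $a$ lies in $H$. If $a\in A_0\setminus N$, then
$\lambda^{-1}a\lambda\in H$ for at most one $\lambda$, because conjugates
of $P/N$ by distinct elements of $\Lambda$ intersect trivially in the free
product (\ref{QuotEq}). Suppose that $a\in N$. By Proposition
\ref{EmbedPropn}(iii) and Lemma \ref{A0Lem}(iii), $a\in N_{2cn}$. Fix a
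basis element $z_{m,j,\mu}$ which has nonzero coefficient in $a$; then
$m\leq2cn$. If $\lambda^{-1}a\lambda$ lies in $H$, it lies in $M$ by Lemma
\ref{A0Lem}(ii), and so $|\lambda^{-1}\mu|\leq f(m)\leq f(2cn)$. There are
at most $|B_\Lambda(f(2cn))|$ such $\lambda$.

Hence $\Gamma$ is MIF and $\cM_\Gamma\approx f$.
\end{proof}

\begin{rmrk}
\normalfont
The hypotheses of Theorem \ref{CriterionThm} are unaffected if $A$ is
replaced by $A\times K$, with $K$ finitely generated and $\rho(K)=1$. So
every finitely presented group is a retract of a finitely presented MIF
group with any of the growth functions allowed by Theorem \ref{FPThm}.
\end{rmrk}

\section{Applications and selfless groups} \label{AppSect}

\subsection{Examples of growth functions}

\begin{proof}[Proof of Corollary \ref{ExamplesCoroll}]
A computable function is approximable, with $\varphi$ independent of $s$.
For the last assertion, let $\varphi(n,s)$ be $n$ plus the sum of the
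running times of those among the first $n$ Turing machines which halt on
empty input within $s$ steps. There are no descents, and the limit $f$ is
nondecreasing with $f(n)\geq n$. A computable upper bound for any function
equivalent to $f$ would solve the halting problem. Now apply Theorem
\ref{FPThm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CommonCoroll}]
We have already noted that $\cU_\Gamma(n)\geq n$. By Theorem
\ref{CriterionThm}, the groups of Sections \ref{AmenSect} and \ref{FPSect}
satisfy $\cU_\Gamma(n)\approx n+f(n)$, which is equivalent to $f$ when
$n\preceq f$. The finitely presented group associated with $f(n)=n$ has
$\cM_\Gamma(n)\approx\cU_\Gamma(n)\approx n$.
\end{proof}

\subsection{A linear bound for selflessness}

The group for Theorem \ref{SelflessThm} is again of the form
$\Gamma=F(X)\rtimes A$, for a transitive $A$-set $X$. Writing
$x_p=pxp^{-1}$ as before, we have:
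\begin{equation*}
\Gamma\ast\langle x\rangle=F(X\sqcup A)\rtimes A,
\end{equation*}
where the free group has basis $\{t_y:y\in X\}\cup\{x_p:p\in A\}$. The
$n$th retraction has to send $x$ to an element of length at least $n$, and
we must avoid paying this cost at each occurrence of $x$. We shall arrange
that, on the short elements of $F(X\sqcup A)$, the retraction is conjugate
to one fixed homomorphism. The cost is then paid only twice.

Let $A$ be free on $\{a,b,c\}$, and let $\iota$ be the endomorphism with
$\iota(a)=a$, $\iota(b)=b^4$ and $\iota(c)=c^4$. Put:
\begin{equation*}
\Lambda=\langle b,c\rangle,\qquad \Delta=\langle b^2,c^2\rangle,\qquad
\Omega=\Lambda\setminus\Delta .
\end{equation*}

\begin{lem} \label{AvoidLem}
Let $D,K\subseteq\Lambda$ be finite. There is $\mu\in\Lambda$ of length
$O(\log(2+|D|+|K|))$ with $\mu D\subseteq\Omega\setminus K$. The same holds
with $D\mu$ in place of $\mu D$.
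\end{lem}

\begin{proof}
Consider the $2^m$ elements $cb^{\pm1}cb^{\pm1}\cdots cb^{\pm1}$ of length
$2m$. If $\mu$ and $\nu$ are two different ones, the reduced word for
$\mu\nu^{-1}$ begins with $cb^{\pm1}$, so $\mu\nu^{-1}\notin\Delta$.
Hence for each $y\in D$, at most $1+|K|$ of these elements satisfy
$\mu y\in\Delta\cup K$. It suffices to take $2^m>|D|(1+|K|)$. The second
statement follows by taking inverses.
\end{proof}

Let $X$ be a copy of the set $\Lambda$, with base point $o$ corresponding
to the identity, on which $\Lambda$ acts by left multiplication. The
subgroup $\iota(\Lambda)$ has infinite index in $\Delta$, and $\Lambda$ has
infinite index in $A$. Matching cosets, we can fix a bijection
$J:X\sqcup A\to\Delta\subseteq X$ such that:
\begin{equation*}
J(y)=\iota(y)\quad(y\in X),\qquad
J(\lambda p)=\iota(\lambda)J(p)\quad(\lambda\in\Lambda,\ p\in A).
\end{equation*}
Every point of $X\setminus\{o\}$ is uniquely of the form $\iota^k(y)$ with
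$k\geq0$ and $y\in\Omega\sqcup J(A)$. Therefore any permutation $\alpha$ of
$\Omega$ determines a permutation by which $a$ acts on $X$, through the
rules $a\cdot o=o$ and:
\begin{equation*}
a\cdot y=\alpha(y)\ \ (y\in\Omega),\qquad
a\cdot J(p)=J(ap)\ \ (p\in A),\qquad
a\cdot\iota(y)=\iota(a\cdot y)\ \ (y\in X).
\end{equation*}
Whatever $\alpha$ may be, the resulting action of $A$ satisfies:
\begin{equation} \label{EquivEq}
J(p\cdot\xi)=\iota(p)\cdot J(\xi)\qquad(p\in A,\ \xi\in X\sqcup A).
\end{equation}

\begin{propn} \label{TransferPropn}
The permutation $\alpha$ can be chosen so that for every $n\geq1$ there are
$u_n,v_n\in A$, of length $O(n)$, such that for all $p\in B_A(n)$:
\begin{equation} \label{TransferEq}
u_np\cdot o=J(p\cdot o),\qquad u_npv_n\cdot o=J(p).
\end{equation}
\end{propn}

\begin{proof}
We build $\alpha$ in stages, as a union of finite partial injections of
$\Omega$. Call a point \emph{used} if it lies in the current domain or
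range. Stage $n$ uses $O(|B_A(n)|)$ new points, so the logarithm of the
number of used points is $O(n)$ throughout that stage. It has four steps.

First, extend $\alpha$ until the set $D_0=B_A(n)\cdot o$ is determined,
together with each point $p\cdot o$ in it. Evaluating $a^{\pm1}$ at a point
calls for at most one value of $\alpha^{\pm1}$. If that value is missing,
we take it to be an unused point of $\Omega$.

Second, choose an injection $\gamma$ from $B_A(n)$ to the unused points of
$\Omega\setminus D_0$, such that $\gamma(\lambda p)=\lambda\gamma(p)$
whenever $\lambda\in\Lambda$ and $p,\lambda p\in B_A(n)$. This is done one
coset $\Lambda p$ at a time, by the second statement of Lemma
\ref{AvoidLem}, avoiding also the points already chosen. We begin with the
coset $\Lambda$, and so obtain $\gamma(1)=v_n\cdot o$ with $v_n\in\Lambda$
of length $O(n)$. Define $\alpha(\gamma(p))=\gamma(ap)$ whenever
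$p,ap\in B_A(n)$. Induction on $|p|$ gives $pv_n\cdot o=\gamma(p)$ for all
$p\in B_A(n)$.

Third, put $D=D_0\sqcup\gamma(B_A(n))$. Define $\tau:D\to X$ by
$\tau(y)=J(y)$ for $y\in D_0$, and $\tau(\gamma(p))=J(p)$. This map is
injective because $J$ is. By Lemma \ref{AvoidLem} there are
$\mu,\nu\in\Lambda$ of length $O(n)$ such that $\mu D$ and $\nu\tau(D)$
consist of unused points of $\Omega$. Define $\alpha(\mu y)=\nu\tau(y)$ for
$y\in D$. Then $u_n=\nu^{-1}a\mu$ agrees with $\tau$ on $D$, which is
(\ref{TransferEq}).

Finally, extend $\alpha$ so that the $n$th point of a fixed enumeration of
$\Omega$ lies in its domain and in its range. This makes the union a
permutation. No value is ever altered, so (\ref{TransferEq}) persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SelflessThm}]
Take the action given by Proposition \ref{TransferPropn}, and let
$\Gamma=F(X)\rtimes A$, generated by $a,b,c$ and $t_o$. By (\ref{EquivEq})
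there is a homomorphism $\Psi:\Gamma\ast\langle x\rangle\to\Gamma$ with:
\begin{equation*}
\Psi(p)=\iota(p),\qquad \Psi(t_y)=t_{J(y)},\qquad \Psi(x_p)=t_{J(p)}
\qquad(p\in A,\ y\in X).
\end{equation*}
It is injective on $F(X\sqcup A)$. Like any homomorphism of finitely
generated groups, it multiplies lengths by at most a constant.

Let $\theta_n:\Gamma\ast\langle x\rangle\to\Gamma$ be the retraction with
$\theta_n(x)=v_nt_ov_n^{-1}$. An element $w$ of length at most $n$ is
uniquely a product $\ell p_0$ with $\ell\in F(X\sqcup A)$ and $p_0\in A$.
Here $|p_0|\leq n$, so $|\ell|\leq2n$, and $\ell$ is a product of elements
$t_{p\cdot o}^{\pm1}$ and $x_p^{\pm1}$ with $p\in B_A(n)$. By
(\ref{TransferEq}), the homomorphisms $\Psi$ and
$u_n\theta_n(\,\cdot\,)u_n^{-1}$ agree on these elements. Hence:
\begin{equation*}
\theta_n(w)=u_n^{-1}\,\Psi(\ell)\,u_n\,p_0 ,
\end{equation*}
which has length $O(n)$. The image of $\theta_n(w)$ in $A$ is $p_0$, so
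$\theta_n(w)$ determines first $p_0$ and then $\ell$. Thus $\theta_n$ is
injective on the ball of radius $n$.
\end{proof}

\end{document}
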